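\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\lh}{\hat{\ell}}
\newcommand{\Hz}{\mathcal{H}_0}
\newcommand{\Fb}{\bar{F}}

\title{A short proof of the asymptotic validity of Romano--Wolf's heuristic
in factor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When test statistics share a latent factor, the false discovery proportion
(FDP) need not concentrate, and one would like to control its quantiles.
Delattre and Roquain [\emph{Ann. Statist.} \textbf{43} (2015) 1141--1177]
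showed that a step-up procedure derived from Romano--Wolf's heuristic does so
asymptotically. We give a short proof of their theorem, made of a union bound
over the number of rejections and two applications of Markov's inequality to
binomial variables. The proof needs fewer assumptions and has an explicit
remainder. It also applies to the exact nonadaptive Romano--Wolf critical
values, a case that they left open. Finally, we give direct proofs for their
two finite sample corrections of the heuristic.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Among the hypotheses rejected by a multiple testing procedure, some are true.
Their share is the false discovery proportion (FDP). The procedure of
\citet{BH} (BH) keeps its mean below a level $\alpha$ under independence or
positive dependence \citep{BY}. Under strong dependence the mean says little
about a single experiment, and a more informative guarantee is
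\begin{equation}\label{control}
\P(\FDP>\alpha)\le\zeta,
\end{equation}
for given $\alpha,\zeta\in(0,1)$; see \citet{GW} and \citet{LR}.

Following \citet{Korn}, \citet{RW} (RW) proposed to calibrate the $\ell$th
critical value as though the number of rejections were known to be $\ell$.
\citet{DR} (DR below) showed that this heuristic can fail for a finite number
$m$ of tests, and corrected it in two ways. They also justified it as
$m\to\infty$ in one-factor models. For one-sided $\rho$-equicorrelated Gaussian
tests, their result is that the step-up procedure with critical values
\begin{equation}\label{gauss}
\tau_\ell=\bar\Phi\bigl(\sqrt{\rho}\,\bar\Phi^{-1}(\zeta)
+\sqrt{1-\rho}\,\bar\Phi^{-1}(\alpha\ell/m)\bigr),\qquad 1\le \ell\le m,
\end{equation}
satisfies \eqref{control} in the limit, where $\bar\Phi$ is the standard normal
tail function. The general statement, Theorem~4.5 of DR, is the subject of this
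paper.

\subsection{Earlier work and main contributions}

The FDP of a BH-type procedure is well understood when many hypotheses are
rejected. Under independence, \citet[Proposition~2.2]{FZ} bound its limiting
moments provided that the number of rejections tends to infinity. In factor
models, \citet{KO} obtain a conditional central limit theorem provided that the
limiting threshold is positive. Neither condition is available here: for some
values of the factor the number of rejections stays bounded, as in the
criticality phenomenon of \citet{Chi}.

The only earlier proof that we know is in Section~8.5 of DR, and it follows the
random threshold. After setting aside the case of zero loadings, it makes the
threshold converge along a subsequence by Skorokhod's representation, and
splits the values of the factor into two regimes. In the first, a law of large
numbers keeps the threshold away from zero. In the second, Simes's inequality
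excludes small positive thresholds. The limit of the FDP is then computed from
the convergence of the empirical distribution function.

Our contributions are as follows.
\begin{itemize}
\item[$-$] We prove the theorem without locating the threshold, so that none of
these steps is needed. Conditionally on the factor, we bound the probability
that exactly $\ell$ $p$-values lie below $\tau_\ell$ and that more than
$\alpha\ell$ of them are null. Uniformly over all values of the factor below
its $(1-\zeta)$-quantile, this probability is geometrically small in $\ell$,
and it vanishes for fixed $\ell$ as $m\to\infty$. Summing over $\ell$ ends the
proof, which is entirely contained in Section~\ref{sec:mainproof}.
\item[$-$] DR ask in their Section~6 whether the theorem holds for RW's
original critical values, instead of their limiting form. The same proof gives
a positive answer for the nonadaptive ones.
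\item[$-$] We also prove the two finite sample results, Theorems~3.5 and~3.6 of
DR. Here the underlying ideas are classical and the gain is smaller: the
intermediate propositions of DR are no longer needed.
\end{itemize}

The tools are standard. The reduction to binomial counts given the factor
already underlies the construction of DR. Exponential bounds summed over
critical values were used to study the BH procedure by \citet{ABDJ}; see also
\citet{MBR} for related uniform bounds on the FDP. The inverse moment of a
binomial variable can be found in \citet{CS}, and is familiar in multiple
testing from \citet{STS}.

\subsection{Multiple testing framework}

We observe $p$-values $p_1,\dots,p_m$. We write $H_i=0$ if the $i$th null
hypothesis is true and $H_i=1$ otherwise, and set $\Hz=\{i:H_i=0\}$,
$m_0=|\Hz|$ and $m_1=m-m_0$. Unless stated otherwise, $H$ is deterministic. For
$i\in\Hz$, we assume $\P(p_i\le t)\le t$ for all $t\geq0$. Let
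\[
V_m(t)=\#\{i\in\Hz:p_i\le t\},\quad R_m(t)=\#\{i:p_i\le t\},\quad
\FDP_m(t)=\frac{V_m(t)}{R_m(t)\vee1}.
\]

\subsection{Step-up and step-down procedures}

Critical values are deterministic numbers $0=\tau_0\le\tau_1\le\dots\le\tau_m$,
which may depend on $m$. The associated procedures reject the hypotheses with
$p_i\le\tau_{\lh}$, where
\begin{align}
\lh&=\max\{\ell\in\{0,\dots,m\}: R_m(\tau_\ell)\ge\ell\},\tag{SU}\\
\lh&=\max\{\ell\in\{0,\dots,m\}: R_m(\tau_j)\ge j\text{ for all }j\le\ell\},
\tag{SD}
\end{align}
in the step-up and step-down cases, respectively. In both cases
\begin{equation}\label{fixed}
R_m(\tau_{\lh})=\lh.
\end{equation}
This is clear if $\lh=m$, and otherwise
$\lh\le R_m(\tau_{\lh})\le R_m(\tau_{\lh+1})<\lh+1$.

\section{Asymptotic results}

\subsection{Setting and assumptions}

Let $\beta>0$ and consider the test statistics
\begin{equation}\label{facmod}
X_i=\beta H_i+c_iW+\xi_i,\qquad 1\le i\le m.\tag{facmod}
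\end{equation}
The loadings $c_i$ are i.i.d., the errors $\xi_i$ are i.i.d., and these two
families and the factor $W$ are independent. Their laws are known and do not
depend on $m$. The $p$-values are $p_i=\Fb(X_i)$, where
$\Fb(x)=\P(c_1W+\xi_1\ge x)$. With $\Fb_\xi(x)=\P(\xi_1\ge x)$, we assume:
\begin{itemize}
\item[(i)] $m_0/m\to\pi_0\in(0,1)$;
\item[(ii)] $c_1$ is nonnegative and bounded;
\item[(iii)] $\Fb_\xi$ is continuous and strictly decreasing on $\R$, and
$\Fb_\xi(x)/\Fb_\xi(x-\beta)\to0$ as $x\to+\infty$.
\end{itemize}
By (iii), $\Fb(x)=\E[\Fb_\xi(x-c_1W)]$ is a decreasing bijection from $\R$ onto
$(0,1)$. Given $W=w$, the $p$-values are independent, and their distribution
functions under the null and the alternative are
\begin{equation}\label{F01}
F_0(t,w)=\E\bigl[\Fb_\xi(\Fb^{-1}(t)-c_1w)\bigr],\qquad
F_1(t,w)=\E\bigl[\Fb_\xi(\Fb^{-1}(t)-c_1w-\beta)\bigr].
\end{equation}
Both are continuous and strictly increasing in $t$, from $0$ to $1$. By (ii),
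they are nondecreasing in $w$.

\subsection{The main theorem}

Let $q_\zeta$ be a real number with $\P(W\ge q_\zeta)\le\zeta$. The critical
values of DR are the solutions $\tau_\ell\in(0,1)$ of
\begin{equation}\label{crit}
F_0(\tau_\ell,q_\zeta)=\alpha\ell/m,\qquad 1\le\ell\le m.
\end{equation}
See Section~\ref{sec:mainproof} for the proof of the next statement.

\begin{theorem}[DR, Theorem 4.5]\label{main}
In model \eqref{facmod}, assume \textup{(i)}, \textup{(ii)} and \textup{(iii)}.
Then the step-up and the step-down procedures with critical values \eqref{crit}
satisfy
\begin{equation}\label{asymp}
\limsup_{m\to\infty}\P\bigl(\FDP_m(\tau_{\lh})>\alpha\bigr)\le\zeta.
\end{equation}
\end{theorem}

DR state this for the step-up procedure. They assume in addition that $c_1$ has
finite support, that $W$ has a continuous distribution function, and that the
limit in (iii) holds for every positive shift. As an illustration, take
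$c_1=\sqrt\rho$ with $\rho\in[0,1)$, $W\sim\mathcal N(0,1)$,
$\xi_1\sim\mathcal N(0,1-\rho)$ and $q_\zeta=\bar\Phi^{-1}(\zeta)$. Then (ii)
and (iii) hold, and \eqref{crit} becomes \eqref{gauss}.

\subsection{RW's original critical values}

Equation \eqref{crit} is the limiting form of an exact calibration. Let
$\bar\tau_\ell$ be the unique $t\in(0,1)$ such that
\begin{equation}\label{exact}
\E\Biggl[\sum_{\alpha\ell<j\le m}\binom mj F_0(t,W)^j
\bigl(1-F_0(t,W)\bigr)^{m-j}\Biggr]=\zeta.
\end{equation}
The left-hand side is the probability of more than $\alpha\ell$ false
discoveries at threshold $t$ when all the nulls are true. In the terminology of
DR, the $\bar\tau_\ell$ are the nonadaptive critical values of the exact
bounding device. Section~\ref{sec:corproof} derives the following from the
proof of Theorem~\ref{main}.

\begin{corollary}\label{cor}
In model \eqref{facmod}, assume \textup{(i)}, \textup{(ii)}, \textup{(iii)} and
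that $W$ has a continuous distribution function. Then \eqref{asymp} holds for
the step-up and the step-down procedures with critical values $\bar\tau_\ell$.
\end{corollary}

\section{Finite sample results}

This section is independent of the previous one. The law of the $p$-values is
now indexed by a parameter $\theta\in\Theta$, with $m_0(\theta)$ true nulls. We
set $k_\ell=\lfloor\alpha\ell\rfloor+1$ and $m(\ell)=m-\ell+k_\ell$.

\subsection{Control under arbitrary dependence}

Here $H$ may also be random with $m_0$ fixed, as in the uniform mixture model
of DR, since we only use $\E_\theta V_m(t)\le m_0t$. For $1\le u\le m$, let
\begin{align*}
b(u)&=(\lceil u/\alpha\rceil-1)\wedge m,
& d(\ell,u)&=k_\ell\vee(\ell-m+u) &&\text{for (SU)},\\
b(u)&=(\lceil u/\alpha\rceil-1)\wedge m\wedge
\Bigl(\Bigl\lfloor\frac{m-u}{1-\alpha}\Bigr\rfloor+1\Bigr),
& d(\ell,u)&=k_\ell &&\text{for (SD)}.
\end{align*}
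With $\Delta_\theta(\ell,k)=\P_\theta(V_m(\tau_\ell)\ge k)
-\P_\theta(V_m(\tau_{\ell-1})\ge k)$, define
\begin{align*}
C^{\mathrm{ex}}&=\max_{1\le u\le m}\sum_{\ell=1}^{b(u)}\
\sup_{\theta:\,m_0(\theta)=u}
\bigl\{\Delta_\theta(\ell,d(\ell-1,u))\wedge\Delta_\theta(\ell,d(\ell,u))\bigr\},\\
C^{\mathrm{RS}}&=\max_{1\le u\le m}\ u\sum_{\ell=1}^{b(u)}
\frac{\tau_\ell-\tau_{\ell-1}}{d(\ell,u)}.
\end{align*}

\begin{theorem}[DR, Theorem 3.5]\label{dim}
For any critical values and any $\theta\in\Theta$, in the step-up and in the
step-down case,
$\P_\theta(\FDP_m(\tau_{\lh})>\alpha)\le C^{\mathrm{ex}}\wedge C^{\mathrm{RS}}$.
In particular, \eqref{control} holds when the critical values are tuned so that
$C^{\mathrm{ex}}\wedge C^{\mathrm{RS}}\le\zeta$.
\end{theorem}

The bound $C^{\mathrm{RS}}$ is due to \citet{RSa,RSb}. DR use a summation by
parts over a doubly indexed array of variables and, in the step-down case, a
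result of \citet{Roq}. In Section~\ref{sec:dimproof}, both bounds are read off
one first crossing time, in the manner of \citet{LR}.

\subsection{Control under positive dependence}

For a nonempty $J\subset\Hz$, let $M_J=\max_{i\in J}p_i$. Call
$D\subset[0,1]^m$ nondecreasing if it is stable under increasing coordinates.
We assume that, for all $\theta$, all such $J$ and all measurable nondecreasing
$D$,
\begin{equation}\label{posdep}
t\mapsto\P_\theta\bigl((p_1,\dots,p_m)\in D\mid M_J\le t\bigr)
\text{ is nondecreasing where defined.}\tag{Posdep}
\end{equation}
Fix an integer $K\ge1$. For $K\le k\le u\le m$, the $K$-Markov device is
\[
B(t,k,u)=\frac{\binom uK}{\binom kK}\,
\sup\bigl\{\P_\theta(M_J\le t): m_0(\theta)=u,\ J\subset\Hz(\theta),\ |J|=K\bigr\}.
\]

\begin{theorem}[DR, Theorem 3.6]\label{split}
Assume \eqref{posdep} and let $\lambda\in[0,1]$. Consider critical values such
that, for $1\le\ell\le m$:
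\begin{itemize}
\item[$-$] if $k_\ell<K$, then $\tau_\ell\le(1-\lambda)\zeta k_\ell/m(\ell)$;
\item[$-$] if $k_\ell\ge K$, then $B(\tau_\ell,k,u)\le\lambda\zeta$ whenever
\begin{equation}\label{range}
k_\ell\le k\le\ell\quad\text{and}\quad k\le u\le m-\ell+k.
\end{equation}
\end{itemize}
Then the step-up procedure satisfies \eqref{control} for all $\theta\in\Theta$.
\end{theorem}

Under \eqref{range}, for $1\le j\le k_\ell$,
\begin{equation}\label{ratio}
\binom uj\Big/\binom kj=\prod_{i=0}^{j-1}\Bigl(1+\frac{u-k}{k-i}\Bigr)
\le\binom{m(\ell)}j\Big/\binom{k_\ell}j .
\end{equation}
So the maximum of $B(t,k,u)$ over \eqref{range} is $B(t,k_\ell,m(\ell))$ as
soon as the supremum defining $B$ does not depend on $u$. DR work with this
identity (see their Sections~2.3 and~7.4), and accordingly write the second
condition as $B(\tau_\ell,k_\ell,m(\ell))=\lambda\zeta$. They also assume
exchangeable nulls, in which case the supremum over $J$ can be dropped.

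Like theirs, the proof in Section~\ref{sec:splitproof} counts subsets of
rejected nulls \citep{Sar,GHS} and uses the telescoping sum of \citet{BY}. It
decomposes on $\lh$ rather than on the number of false discoveries, which
removes the need for auxiliary oracle critical values.

\section{Conclusion and discussion}

Theorem~\ref{main} rests on two facts, both valid on the event
$\{W\le q_\zeta\}$. A long list of rejections rarely has an FDP above $\alpha$,
because $\pi_0<1$ and the loadings are nonnegative. A short list rarely
contains any null, because $\pi_0<1$ and the alternatives dominate the extreme
tail. One never has to decide which kind of list the procedure returns.

Corollary~\ref{cor} does not cover the adaptive version of \eqref{exact}, where
$m$ is replaced by $m(\ell)$, since $m(\ell)$ can fall below $m_0$ and the
first fact is then lost. Nor does the argument address permutation tests under
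unknown dependence, the other question raised by DR.

\section{Proofs for asymptotic results}

\subsection{Proof of Theorem \ref{main}}\label{sec:mainproof}

Let $q=q_\zeta$ and fix $\pi\in(\pi_0,1)$. By \eqref{crit} and (i), the
critical values have the following two properties, and we use no others:
\begin{itemize}
\item[(a)] for each fixed $\ell$, $\tau_\ell\in(0,1)$ tends to $0$ as
$m\to\infty$;
\item[(b)] there is an integer $L_0\geq1$ such that
$m_0F_0(\tau_\ell,q)\le\pi\alpha\ell$ whenever $L_0\le\ell\le m$.
\end{itemize}
Since $\P(W>q)\le\zeta$, it suffices to show that
\begin{equation}\label{goal}
\P\bigl(\FDP_m(\tau_{\lh})>\alpha,\ W\le q\bigr)\to0 .
\end{equation}

Let $V_\ell$ and $S_\ell$ be the numbers of null and of alternative $p$-values
that are at most $\tau_\ell$. By \eqref{fixed},
\[
\{\FDP_m(\tau_{\lh})>\alpha\}\subset\bigcup_{\ell=1}^mA_\ell,\qquad
A_\ell=\{V_\ell>\alpha\ell,\ V_\ell+S_\ell=\ell\}.
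\]
Fix $w\le q$ and write $\P_w$, $\E_w$ for conditioning on $W=w$. Under $\P_w$,
the variables $V_\ell$ and $S_\ell$ are independent and binomial, with
parameters $(m_0,a)$ and $(m_1,b)$, where $a=F_0(\tau_\ell,w)$ and
$b=F_1(\tau_\ell,w)$. We apply Markov's inequality twice.

\emph{A bound for large $\ell$.} If $\ell\ge L_0$, then
$m_0a\le m_0F_0(\tau_\ell,q)\le\pi\alpha\ell$, so that
\begin{equation}\label{large}
\P_w(A_\ell)\le\pi^{\alpha\ell}\,\E_w\bigl[\pi^{-V_\ell}\bigr]
\le\pi^{\alpha\ell}e^{(1/\pi-1)m_0a}\le r^\ell,
\qquad r=(\pi e^{1-\pi})^\alpha<1 .
\end{equation}

\emph{A bound for small $\ell$.} On $A_\ell$ we have $V_\ell\ge1$ and
$S_\ell+1\le\ell$. As $1/(S_\ell+1)=\int_0^1z^{S_\ell}dz$,
\begin{equation}\label{small}
\P_w(A_\ell)\le\ell\,\E_w\Bigl[\frac{V_\ell}{S_\ell+1}\Bigr]
=\ell m_0a\int_0^1(1-b+bz)^{m_1}dz\le\ell\,\frac{m_0}{m_1}\,\frac ab .
\end{equation}
By (ii), there is a constant $\kappa$, independent of $w$ and $m$, with
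$c_1w\le c_1q\le\kappa$ a.s. Comparing the two integrands in \eqref{F01} then
gives $a/b\le\varepsilon(\tau_\ell)$, where
\[
\varepsilon(t)=\sup\bigl\{\Fb_\xi(x)/\Fb_\xi(x-\beta):\
x\ge\Fb^{-1}(t)-\kappa\bigr\}.
\]
The function $\varepsilon$ is nondecreasing, and $\varepsilon(t)\to0$ as
$t\to0$ by (iii).

Now let $L_0\le L\le m$. Use \eqref{small} for $\ell\le L$ and \eqref{large}
for $\ell>L$, sum over $\ell$, and integrate over $w\le q$:
\begin{equation}\label{final}
\P\bigl(\FDP_m(\tau_{\lh})>\alpha,\ W\le q\bigr)
\le L^2\,\frac{m_0}{m_1}\,\varepsilon(\tau_L)+\frac{r^L}{1-r}.
\end{equation}
For fixed $L$, the first term tends to $0$ as $m\to\infty$, by (a) and (i).
Letting $L\to\infty$ afterwards proves \eqref{goal}. \qed

\begin{remark}
For the critical values \eqref{crit} and any fixed $0<m_0<m$, the inequality in
(b) holds with $\pi=m_0/m$ and $L_0=1$. Hence, for every $1\le L\le m$, the
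right-hand side of \eqref{final} is a nonasymptotic upper bound on
$\P(\FDP_m(\tau_{\lh})>\alpha)-\zeta$.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}\label{sec:corproof}

Let $\zeta'\in(\zeta,1)$ and choose $q$ with $\P(W>q)=\zeta'$. Let $N$ be
binomial with parameters $(m,F_0(\bar\tau_\ell,q))$, and let $\mu$ be its mean.
Since $F_0$ is nondecreasing in $w$, restricting the expectation in
\eqref{exact} to $\{W>q\}$ gives $\zeta'\,\P(N>\alpha\ell)\le\zeta$. If
$\mu>\alpha\ell$, Chebyshev's inequality then yields
\[
1-\frac{\zeta}{\zeta'}\le\P(N\le\alpha\ell)\le\frac{\mu}{(\mu-\alpha\ell)^2}
\le\frac1{(\sqrt\mu-\sqrt{\alpha\ell})^2}.
\]
Therefore, whether or not $\mu>\alpha\ell$,
\[
mF_0(\bar\tau_\ell,q)=\mu\le\bigl(\sqrt{\alpha\ell}+(1-\zeta/\zeta')^{-1/2}\bigr)^2,
\qquad 1\le\ell\le m.
\]
The right-hand side does not depend on $m$, which gives (a). It is equivalent
to $\alpha\ell$ as $\ell\to\infty$, which gives (b) because
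$m_0/m\to\pi_0<\pi$. So \eqref{goal} holds for $(\bar\tau_\ell)$ and this $q$,
and the upper limit in \eqref{asymp} is at most $\zeta'$. Finally, let
$\zeta'\downarrow\zeta$. \qed

\section{Proofs for finite sample results}

Throughout this section we fix $\theta$, drop it from $\P$ and $\E$, and write
$u=m_0(\theta)$ and $V_\ell=V_m(\tau_\ell)$. We assume $u\ge1$, since otherwise
the FDP is zero.

\subsection{Proof of Theorem \ref{dim}}\label{sec:dimproof}

Write $b=b(u)$ and $d_\ell=d(\ell,u)$. The sequences $(V_\ell)$ and $(d_\ell)$
are nondecreasing, with $V_0=0$ a.s.\ and $d_0=1$. Let
$T=\min\{\ell\in\{1,\dots,m\}:V_\ell\ge d_\ell\}$, with $\min\emptyset=\infty$.

We claim that $\FDP_m(\tau_{\lh})>\alpha$ implies $T\le b$. In the step-up
case, take $\ell=\lh$. By \eqref{fixed}, $V_\ell>\alpha\ell$ and
$V_\ell\ge\ell-m_1$. In the step-down case, take
$\ell=\lh\wedge(\lfloor m_1/(1-\alpha)\rfloor+1)$. Again $V_\ell>\alpha\ell$:
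if $\ell=\lh$ this follows from \eqref{fixed}, and if $\ell<\lh$ then
$R_m(\tau_\ell)\ge\ell$ gives $V_\ell\ge\ell-m_1>\alpha\ell$. In both cases
$V_\ell\ge d_\ell$, and $\ell\le b$ because $\alpha\ell<V_\ell\le u$. This
proves the claim.

On $\{T=\ell\}$ we have $V_{\ell-1}<d_{\ell-1}\le d_\ell\le V_\ell$ a.s. Thus,
for $k=d_{\ell-1}$ as well as for $k=d_\ell$,
\[
\P(T=\ell)\le\P(V_{\ell-1}<k\le V_\ell)=\Delta_\theta(\ell,k).
\]
Summing over $\ell\le b$ gives the bound $C^{\mathrm{ex}}$.

Next, let $Z=\sum_{\ell=1}^b(V_\ell-V_{\ell-1})/d_\ell\ge0$. If $T\le b$, then
$Z\ge V_T/d_T\ge1$ a.s., so $\P(T\le b)\le\E Z$. The coefficients of
$V_1,\dots,V_b$ in $Z$ are nonnegative. Replacing each $\E V_\ell$ by its upper
bound $u\tau_\ell$ gives $\E Z\le C^{\mathrm{RS}}$. \qed

\subsection{Proof of Theorem \ref{split}}\label{sec:splitproof}

Let $E_\ell=\{\lh=\ell,\ V_\ell\ge k_\ell\}$ for $1\le\ell\le m$. These events
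partition $\{\FDP_m(\tau_{\lh})>\alpha\}$. It suffices to prove
$\sum_{\ell\in I}\P(E_\ell)\le\eta$ for each of the two triples
\[
(I,j,\eta)=(\{\ell:k_\ell\ge K\},K,\lambda\zeta)\quad\text{and}\quad
(I,j,\eta)=(\{\ell:k_\ell<K\},1,(1-\lambda)\zeta).
\]
We may assume $u\ge j$, since otherwise the events concerned are empty. Below,
$J$ ranges over the subsets of $\Hz$ of size $j$.

Let $\ell\in I$. On $E_\ell$, the number $k=V_\ell$ satisfies \eqref{range}, by
\eqref{fixed}. Hence $\P(M_J\le\tau_\ell)\le\eta\binom kj/\binom uj$ for every
$J$. For the first triple this is the assumption on $B$. For the second it
follows from $\P(M_J\le\tau_\ell)\le\tau_\ell$ and \eqref{ratio}. Since exactly
$\binom kj$ sets $J$ satisfy $M_J\le\tau_\ell$, we get, almost surely,
\[
\mathbf 1_{E_\ell}\le\eta\binom uj^{-1}\sum_J
\frac{\mathbf 1\{\lh=\ell,\ M_J\le\tau_\ell\}}{\P(M_J\le\tau_\ell)} .
\]
Terms with a zero denominator are omitted, here and below; their numerators
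vanish a.s. After taking expectations, it remains to check that
$\sum_{\ell}\P(\lh=\ell\mid M_J\le\tau_\ell)\le1$ for each $J$.

Put $h_\ell=\P(\lh\ge\ell\mid M_J\le\tau_\ell)$ and $h_{m+1}=0$. The condition
$\lh\le\ell$ defines a nondecreasing set of $p$-values, so \eqref{posdep} gives
$\P(\lh\ge\ell+1\mid M_J\le\tau_\ell)\ge h_{\ell+1}$. The $\ell$th term of the
sum is thus at most $h_\ell-h_{\ell+1}$. The indices that are not omitted form
an interval ending at $m$, so the sum is at most $1$. \qed

\begin{thebibliography}{99}

\bibitem[Abramovich et al.(2006)]{ABDJ}
Abramovich, F., Benjamini, Y., Donoho, D.~L. and Johnstone, I.~M. (2006).
Adapting to unknown sparsity by controlling the false discovery rate.
\emph{Ann. Statist.} \textbf{34} 584--653.

\bibitem[Benjamini and Hochberg(1995)]{BH}
Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: A
practical and powerful approach to multiple testing.
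\emph{J. Roy. Statist. Soc. Ser. B} \textbf{57} 289--300.

\bibitem[Benjamini and Yekutieli(2001)]{BY}
Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate
in multiple testing under dependency. \emph{Ann. Statist.} \textbf{29}
1165--1188.

\bibitem[Chao and Strawderman(1972)]{CS}
Chao, M.~T. and Strawderman, W.~E. (1972). Negative moments of positive random
variables. \emph{J. Amer. Statist. Assoc.} \textbf{67} 429--431.

\bibitem[Chi(2007)]{Chi}
Chi, Z. (2007). On the performance of FDR control: Constraints and a partial
solution. \emph{Ann. Statist.} \textbf{35} 1409--1431.

\bibitem[Delattre and Roquain(2015)]{DR}
Delattre, S. and Roquain, E. (2015). New procedures controlling the false
discovery proportion via Romano--Wolf's heuristic. \emph{Ann. Statist.}
\textbf{43} 1141--1177. arXiv:1311.4030.

\bibitem[Ferreira and Zwinderman(2006)]{FZ}
Ferreira, J.~A. and Zwinderman, A.~H. (2006). On the Benjamini--Hochberg
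method. \emph{Ann. Statist.} \textbf{34} 1827--1849.

\bibitem[Genovese and Wasserman(2004)]{GW}
Genovese, C. and Wasserman, L. (2004). A stochastic process approach to false
discovery control. \emph{Ann. Statist.} \textbf{32} 1035--1061.

\bibitem[Guo et al.(2014)]{GHS}
Guo, W., He, L. and Sarkar, S.~K. (2014). Further results on controlling the
false discovery proportion. \emph{Ann. Statist.} \textbf{42} 1070--1101.

\bibitem[Kluger and Owen(2021)]{KO}
Kluger, D.~M. and Owen, A.~B. (2021). A central limit theorem for the
Benjamini--Hochberg false discovery proportion under a factor model.
arXiv:2104.08687.

\bibitem[Korn et al.(2004)]{Korn}
Korn, E.~L., Troendle, J.~F., McShane, L.~M. and Simon, R. (2004). Controlling
the number of false discoveries: Application to high-dimensional genomic data.
\emph{J. Statist. Plann. Inference} \textbf{124} 379--398.

\bibitem[Lehmann and Romano(2005)]{LR}
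Lehmann, E.~L. and Romano, J.~P. (2005). Generalizations of the familywise
error rate. \emph{Ann. Statist.} \textbf{33} 1138--1154.

\bibitem[Meah et al.(2023)]{MBR}
Meah, I., Blanchard, G. and Roquain, E. (2023). False discovery proportion
envelopes with $m$-consistency. arXiv:2306.07819.

\bibitem[Romano and Shaikh(2006a)]{RSa}
Romano, J.~P. and Shaikh, A.~M. (2006a). On stepdown control of the false
discovery proportion. \emph{IMS Lecture Notes Monogr. Ser.} \textbf{49} 33--50.

\bibitem[Romano and Shaikh(2006b)]{RSb}
Romano, J.~P. and Shaikh, A.~M. (2006b). Stepup procedures for control of
generalizations of the familywise error rate. \emph{Ann. Statist.} \textbf{34}
1850--1873.

\bibitem[Romano and Wolf(2007)]{RW}
Romano, J.~P. and Wolf, M. (2007). Control of generalized error rates in
multiple testing. \emph{Ann. Statist.} \textbf{35} 1378--1408.

\bibitem[Roquain(2011)]{Roq}
Roquain, E. (2011). Type I error rate control for testing many hypotheses: A
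survey with proofs. \emph{J. Soc. Fr. Stat.} \textbf{152}(2) 3--38.

\bibitem[Sarkar(2007)]{Sar}
Sarkar, S.~K. (2007). Stepup procedures controlling generalized FWER and
generalized FDR. \emph{Ann. Statist.} \textbf{35} 2405--2420.

\bibitem[Storey et al.(2004)]{STS}
Storey, J.~D., Taylor, J.~E. and Siegmund, D. (2004). Strong control,
conservative point estimation and simultaneous conservative consistency of
false discovery rates: A unified approach. \emph{J. R. Stat. Soc. Ser. B}
\textbf{66} 187--205.

\end{thebibliography}
\end{document}
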